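\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wass}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\WA}{\wass_c^{\T,R}(\mu,\nu)}
\newcommand{\cb}{\overline{c}}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\sgn}{sgn}

\title{On duality for the Wasserstein alignment problem:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

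\begin{document}
\maketitle

\begin{abstract}
Given a source measure, a target measure and a compact family of
transformations, the Wasserstein alignment problem asks which transformation
brings the source closest to the target in transport cost. The main theorem of
Pal, Sen and Wong equates the optimal value with that of a linear program of
Kantorovich type. We show that this theorem is false as stated. It fails on a
three-point space, and also for orthogonal alignment of normalized planar point
clouds. It becomes true, with no extra hypothesis, once the target potential
may depend on the transformation in the same way as the source potential. We
give a one-page proof of the corrected theorem from the Hahn--Banach theorem,
the Riesz representation theorem and a finite subcover. On the way we show that
the original program computes the least transport cost from a mixture of
transformed sources. This determines the families for which the original
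statement holds for every target and cost.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two data sets often have to be placed in common coordinates before they can be
compared. A standard approach is to minimize an optimal transport cost over a
class of transformations, as in the Wasserstein Procrustes problem and its
relatives \cite{AJJ19,GJB19,SCP23}. Pal, Sen and Wong \cite{PSW} proposed a
general framework for such problems, together with a convex dual. This paper
concerns that duality and its proof. The data are:
\begin{itemize}
\item Borel probability measures $\mu\in\Prob(\X)$ and $\nu\in\Prob(\Z)$, the
source and the target;
\item a family $\T=\{T_\theta\}_{\theta\in\Theta}$ of maps from $\X$ to $\Z$;
\item a cost $c:\Z\times\Z\to\R$ and a penalty $R:\Theta\to\R$.
\end{itemize}
The hypotheses of \cite{PSW} are in force throughout.

\begin{assumption}\label{asmp}
The spaces $\X$, $\Z$ and $\Theta$ are nonempty compact metric spaces, and the
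maps $(\theta,x)\mapsto T_\theta x$, $c$ and $R$ are continuous.
\end{assumption}

Let $\wass_c(\rho,\nu)$ be the infimum of $\int c\,d\pi$ over couplings $\pi$ of
$\rho$ and $\nu$, and put $\mu_\theta:=(T_\theta)_\#\mu$. The \emph{penalized
Wasserstein alignment problem} is
\[
\WA:=\inf_{\theta\in\Theta}V(\theta),\qquad
V(\theta):=\wass_c(\mu_\theta,\nu)+R(\theta).
\]
We abbreviate $h(x,\theta,z):=c(T_\theta x,z)+R(\theta)$.

\begin{definition}[Dual variables]
Let $\F_\mu$ be the vector space of all $\xi\in C(\X\times\Theta)$ for which
$\int\xi(x,\theta)\,d\mu(x)$ does not depend on $\theta$. Define
$\F_\nu\subset C(\Z\times\Theta)$ in the same way, and view $C(\Z)$ as a
subspace of $\F_\nu$. The \emph{value} of a pair
$(\xi,\psi)\in\F_\mu\times\F_\nu$ is the number
\[
L(\xi,\psi):=\int_\X\xi(x,\cdot)\,d\mu(x)+\int_\Z\psi(z,\cdot)\,d\nu(z).
\]
The pair is \emph{feasible} if
\begin{equation}\label{eq:feasible}
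\xi(x,\theta)+\psi(z,\theta)\le h(x,\theta,z)
\quad\text{for all }(x,\theta,z)\in\X\times\Theta\times\Z.
\end{equation}
\end{definition}

The main theorem of \cite{PSW} (``Generalized Kantorovich duality'', stated in
Section~1 there) asserts that Assumption~\ref{asmp} implies
\begin{equation}\label{eq:claim}
\WA=D_0,\quad\text{where}\quad
D_0:=\sup\{L(\xi,\psi):(\xi,\psi)\in\F_\mu\times C(\Z)\text{ feasible}\}.
\end{equation}
We cannot prove this statement, because it is false.

\begin{example}[A duality gap]\label{eg:gap}
Let $\X=\{x_0\}$, $\Theta=\Z=\{-1,0,1\}$ and $T_\theta x_0=\theta$. Take
$c(y,z)=(y-z)^2$, $R\equiv0$ and $\nu=\frac12(\delta_{-1}+\delta_1)$. Then
$\mu_\theta=\delta_\theta$ and $V(\theta)=1+\theta^2$. Since $\X$ is a point,
each $\xi\in\F_\mu$ is a constant $m$. For $\psi\in C(\Z)$, the constraints at
$\theta=z=1$ and $\theta=z=-1$ read $m+\psi(1)\le0$ and $m+\psi(-1)\le0$. Their
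average is $L(\xi,\psi)\le0$. The zero pair is feasible, so
\[
D_0=0<1=\WA.
\]
\end{example}

The gap is not caused by the degenerate source. Section~\ref{sec:Euclidean}
gives a counterexample in the normalized Euclidean setting of \cite{PSW}. The
remedy is to replace $C(\Z)$ by $\F_\nu$ and change nothing else. This is our
main result, proved in Section~\ref{sec:duality}.

\begin{theorem}[Corrected duality]\label{thm:main}
Under Assumption~\ref{asmp},
\begin{equation}\label{eq:main}
\WA=\sup\{L(\xi,\psi):(\xi,\psi)\in\F_\mu\times\F_\nu\text{ feasible}\}.
\end{equation}
\end{theorem}

The right side is still a linear program. We also compute $D_0$. For
$P\in\Prob(\Theta)$, define the mixture $\mu_P$ and its penalized cost by
\[
\mu_P:=\int_\Theta\mu_\theta\,dP(\theta),\qquad
\Vb(P):=\wass_c(\mu_P,\nu)+\int_\Theta R\,dP.
\]
Following \cite{PSW}, let $\Upsilon(\mu,\nu)$ consist of the laws of triples
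$(X,\eta,Z)$ in $\X\times\Theta\times\Z$ with $X\sim\mu$, $Z\sim\nu$ and $\eta$
independent of $X$.

\begin{theorem}[Value of the original dual]\label{thm:mixture}
Under Assumption~\ref{asmp},
\begin{equation}\label{eq:mixture}
D_0=\min_{\gamma\in\Upsilon(\mu,\nu)}\int h\,d\gamma
=\min_{P\in\Prob(\Theta)}\Vb(P).
\end{equation}
\end{theorem}

Since $\Vb(\delta_\theta)=V(\theta)$, the identity \eqref{eq:claim} holds in a
given instance exactly when mixing transformations does not lower the optimal
cost. Requiring this for all targets and costs is a convexity condition on the
family.

\begin{corollary}[Scope of the original statement]\label{cor:scope}
Fix $\mu$, $\T$ and $R$. Then \eqref{eq:claim} holds for every
$\nu\in\Prob(\Z)$ and every continuous $c$ if and only if
\begin{equation}\label{eq:convex}
\text{for each }P\in\Prob(\Theta)\text{ there is }\theta\in\Theta
\text{ with }\mu_\theta=\mu_P\text{ and }R(\theta)\le\int R\,dP.
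\end{equation}
\end{corollary}

For instance, let $\Theta$ be a compact group acting on $\X=\Z$, and let $P$ be
its Haar measure. Then $\mu_P$ is invariant, so \eqref{eq:convex} fails unless
$\mu$ is itself invariant, in which case there is nothing to align.

\begin{remark}[Location of the error]
The first equality in \eqref{eq:mixture} is due to Pal, Sen and Wong: it is
what their Fenchel--Rockafellar argument establishes. The error is in the lemma
of \cite[Section~3.1]{PSW} that equates the minimum over $\Upsilon(\mu,\nu)$
with $\WA$. Its proof splits the law of $\eta$ into two parts, keeps the
conditional law of $(X,Z)$ given $\eta$, and asserts that both resulting
measures belong to $\Upsilon(\mu,\nu)$. But $Z$ may depend on $\eta$, so their
$\Z$-marginals need not be $\nu$. In Example~\ref{eg:gap} the unique minimizer
has $\eta=Z$, and splitting the law of $\eta$ into $\delta_{-1}$ and $\delta_1$
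gives the $\Z$-marginals $\delta_{-1}$ and $\delta_1$.
\end{remark}

The optimality criterion of \cite{PSW} needs a similar repair. For
$g\in C(\Z)$, put
\begin{equation}\label{eq:J}
g^{\cb}(y):=\min_{z\in\Z}\{c(y,z)-g(z)\},\qquad
J_g(\theta):=\int g^{\cb}(T_\theta x)\,d\mu(x)+R(\theta)+\int g\,d\nu.
\end{equation}
Up to the constant $\int g\,d\nu$, this is the function $I_g$ of \cite{PSW}.
Call $g$ a \emph{Kantorovich potential at $\theta$} if $J_g(\theta)=V(\theta)$.
The criterion in \cite{PSW} says that $\theta$ is optimal if and only if it
minimizes $J_g$ for some Kantorovich potential $g$ at $\theta$. This condition
is sufficient but not necessary; see Remark~\ref{rem:consequences}. For
$\psi\in\F_\nu$, write $J_\psi(\theta):=J_{\psi(\cdot,\theta)}(\theta)$.

\begin{corollary}[Corrected optimality criterion]\label{cor:optimality}
Let $g_0$ be a Kantorovich potential at $\theta_0\in\Theta$. Then
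\begin{equation}\label{eq:optgap}
V(\theta_0)-\WA=\inf\Bigl\{J_\psi(\theta_0)-\inf_\Theta J_\psi:
\psi\in\F_\nu,\ \psi(\cdot,\theta_0)=g_0\Bigr\}.
\end{equation}
In particular, $\theta_0$ is optimal if and only if the right side is zero.
\end{corollary}

\begin{remark}[Method and earlier work]
The proof has two steps. One application of the Hahn--Banach theorem produces
an optimal measure and gives Theorem~\ref{thm:mixture}. When $\Theta$ is a
point, this is classical Kantorovich duality, which we therefore do not assume.
An explicit formula then patches finitely many classical potentials into a
nearly optimal pair for \eqref{eq:main}. The argument of \cite{PSW} uses
disintegration, weak compactness of $\Upsilon(\mu,\nu)$, the Krein--Milman
theorem, and Fenchel--Rockafellar duality with the computation of two
conjugates. None of these is needed here, and no result of \cite{PSW} is used.

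Neither technique is new. Hahn--Banach proofs of Kantorovich duality are given
by Edwards \cite{Edwards} and in the appendix of Zaev \cite{Zaev}, whose paper
also treats transport with additional linear constraints. Our first step adapts
that argument, and detects independence with the product test functions of
\cite{PSW}. Patching by a partition of unity is the standard device of
continuous selection theory \cite{Michael}. Our second step is an instance of
its use for minimax identities with continuous decision rules, as in Aubin
\cite{Aubin}. On the primal side, Bogachev and Popova \cite{BP} use Michael's
theorem to select nearly optimal plans continuously in a parameter. We know of
no earlier counterexample to \eqref{eq:claim} or correction of it.
\end{remark}

\subsection{Open questions}
The supremum in \eqref{eq:main} need not be attained
(Section~\ref{sec:explicit}). Which natural conditions guarantee a maximizer?
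Also, $D_0$ remains a lower bound for the alignment cost. It would be useful to
estimate the gap when the target is a noisy copy of a transformed source.

\section{Wasserstein alignment and mixtures}\label{sec:setup}

We first record the elementary inequalities. We then use them to show that the
gap occurs for orthogonal transformations.

\subsection{Basic properties}

For $g\in C(\Z)$ we have
$|g^{\cb}(y)-g^{\cb}(y')|\le\max_z|c(y,z)-c(y',z)|$. Hence $g^{\cb}$ is
continuous, and so is $J_g$. Adding a constant to $g$ does not change $J_g$.

\begin{lemma}[Weak duality]\label{lem:weak}\
\begin{itemize}
\item[(i)] If $(\xi,\psi)\in\F_\mu\times\F_\nu$ is feasible, then
$L(\xi,\psi)\le J_\psi(\theta)$ for every $\theta\in\Theta$.
\item[(ii)] If $g\in C(\Z)$ and $P\in\Prob(\Theta)$, then
$\int J_g\,dP\le\Vb(P)$. In particular, $J_g\le V$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Minimizing over $z$ in \eqref{eq:feasible} gives
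$\xi(x,\theta)\le\psi(\cdot,\theta)^{\cb}(T_\theta x)+R(\theta)$. Integrate
against $\mu$ and add $\int\psi(z,\theta)\,d\nu(z)$.

(ii) Integrate $g^{\cb}(y)+g(z)\le c(y,z)$ against any coupling of $\mu_P$ and
$\nu$, and add $\int R\,dP$. For the last assertion, take $P=\delta_\theta$.
\end{proof}

When $\psi\in C(\Z)$, we may integrate (i) against $P$ and apply (ii). Thus
\begin{equation}\label{eq:weak}
D_0\le\Vb(P)\quad\text{for every }P\in\Prob(\Theta).
\end{equation}

\subsection{The Euclidean case}\label{sec:Euclidean}

Let $\X=\Z$ be the closed disc of radius $\sqrt2$ about the origin in $\R^2$.
Take $\Theta=O(2)$, $T_Ax=A^\top x$, $c(y,z)=\|y-z\|^2$ and $R\equiv0$. Let
$\nu$ be uniform on the vertices of an inscribed regular octagon, and let $\mu$
be uniform on the square formed by alternate vertices. Both measures have mean
zero and identity covariance. We claim that
\[
D_0=0<4-4\cos(\pi/8)=\WA.
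\]

The measure $\nu$ is the average of $\mu$ and its rotation by $\pi/4$. So
\eqref{eq:weak} gives $D_0\le0$, and the zero pair gives equality.

On the other hand, an atom of $(T_A)_\#\mu$ has mass $1/4$ and can send at most
$1/8$ to each vertex of the octagon. Its two nearest vertices lie at angular
distances $t$ and $\pi/4-t$, for some $t\in[0,\pi/4]$. A chord of angle $t$ has
squared length $4-4\cos t$. The cost per unit mass is therefore at least
\[
4-2\cos t-2\cos(\pi/4-t)=4-4\cos(\pi/8)\cos(t-\pi/8)\ge4-4\cos(\pi/8).
\]
This bound is attained by rotating the square through $\pi/8$ and dividing each
atom equally between its two neighbors.

\section{Generalized Kantorovich duality}\label{sec:duality}

We use two textbook facts.
\begin{itemize}
\item \emph{Hahn--Banach.} Let $q$ be a real-valued, superadditive and
positively homogeneous function on a real vector space, and let $h$ be a
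vector. Then some linear functional $\ell\ge q$ satisfies $\ell(h)=q(h)$.
(Extend $th\mapsto tq(h)$, which dominates $q$ on $\R h$ because
$q(-h)\le-q(h)$.)
\item \emph{Riesz.} If $K$ is a compact metric space, a positive linear
functional $\ell$ on $C(K)$ with $\ell(1)=1$ is integration against a Borel
probability measure.
\end{itemize}

\subsection{A supporting measure}

\begin{proof}[Proof of Theorem~\ref{thm:mixture}]
If $\gamma\in\Upsilon(\mu,\nu)$ has $\Theta$-marginal $P$, then its image under
$(x,\theta,z)\mapsto(T_\theta x,z)$ couples $\mu_P$ and $\nu$. So
$\Vb(P)\le\int h\,d\gamma$. By \eqref{eq:weak}, it suffices to find
$\gamma\in\Upsilon(\mu,\nu)$ with $\int h\,d\gamma=D_0$.

For $u\in C(\X\times\Theta\times\Z)$, put
\[
q(u):=\sup\{L(\xi,\psi):\xi\in\F_\mu,\ \psi\in C(\Z),\ \xi+\psi\le u\},
\]
so that $q(h)=D_0$. Constant pairs show that $q(u)\ge\min u$. Integrating the
constraint against $\mu\otimes\delta_\theta\otimes\nu$ shows that
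$q(u)\le\max u$. Since $L$ is linear, $q$ is superadditive and positively
homogeneous. Choose a linear $\ell\ge q$ with $\ell(h)=D_0$. The bound
$\ell(u)\ge\min u$ shows that $\ell$ is positive and, with $u=\pm1$, that
$\ell(1)=1$. So $\ell$ is integration against a probability measure $\gamma$.

Applying $\ell\ge q$ to both $\xi+\psi$ and $-\xi-\psi$ gives
\[
\int(\xi+\psi)\,d\gamma=L(\xi,\psi)
\quad\text{for all }(\xi,\psi)\in\F_\mu\times C(\Z).
\]
With $\xi=0$, this says that the $\Z$-marginal of $\gamma$ is $\nu$. With
$\psi=0$ and $\xi(x,\theta)=(a(x)-\int a\,d\mu)\,b(\theta)$, it says that
\[
\int a(x)b(\theta)\,d\gamma=\int a\,d\mu\int b\,dP
\quad\text{for all }a\in C(\X),\ b\in C(\Theta),
\]
where $P$ is the $\Theta$-marginal of $\gamma$. Hence the
$(\X\times\Theta)$-marginal is $\mu\otimes P$, and
$\gamma\in\Upsilon(\mu,\nu)$.
\end{proof}

Apply Theorem~\ref{thm:mixture} and Lemma~\ref{lem:weak} with the parameter
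space replaced by a single point $\{\theta\}$. This gives classical Kantorovich
duality in the form
\begin{equation}\label{eq:classical}
V(\theta)=\sup_{g\in C(\Z)}J_g(\theta)\quad\text{for every }\theta\in\Theta.
\end{equation}

\subsection{Patching the potentials}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:weak}, a feasible pair satisfies
$L(\xi,\psi)\le J_\psi(\theta)\le V(\theta)$ for every $\theta$. So its value
is at most $\WA$.

Conversely, fix $m<\WA$. By \eqref{eq:classical}, the open sets $\{J_g>m\}$
cover $\Theta$. Choose a finite subcover, given by $g_1,\dots,g_N$, and
normalize so that $\int g_k\,d\nu=0$. The weights
\[
w_k(\theta):=\frac{(J_{g_k}(\theta)-m)_+}{\sum_j(J_{g_j}(\theta)-m)_+}
\]
are continuous and nonnegative, they sum to one, and $w_k=0$ wherever
$J_{g_k}\le m$. Define the continuous functions
\begin{equation}\label{eq:patch}
\begin{split}
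\psi(z,\theta)&:=\sum_k w_k(\theta)\,g_k(z),\\
\xi(x,\theta)&:=m+\sum_k w_k(\theta)
\bigl[g_k^{\cb}(T_\theta x)+R(\theta)-J_{g_k}(\theta)\bigr].
\end{split}
\end{equation}
Each $g_k$ has $\nu$-mean zero, and by \eqref{eq:J} each bracket has $\mu$-mean
zero. So $(\xi,\psi)\in\F_\mu\times\F_\nu$ and $L(\xi,\psi)=m$. Finally,
$g_k^{\cb}(T_\theta x)+g_k(z)\le c(T_\theta x,z)$ gives
\[
\xi(x,\theta)+\psi(z,\theta)
\le h(x,\theta,z)+\sum_k w_k(\theta)\bigl(m-J_{g_k}(\theta)\bigr)
\le h(x,\theta,z).
\]
Thus every $m<\WA$ is the value of a feasible pair.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:scope}]
If \eqref{eq:convex} holds, then for every $P$ some $\theta$ has
$V(\theta)\le\Vb(P)$. Hence $\min\Vb=\inf V$, and Theorem~\ref{thm:mixture}
gives \eqref{eq:claim}.

Conversely, fix $P$, and take $\nu=\mu_P$ and $c=n\,d_\Z$, where $n\ge1$ and
$d_\Z$ is the metric of $\Z$. Then $D_0\le\int R\,dP$ by \eqref{eq:weak}. If
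\eqref{eq:claim} holds, there is $\theta_n\in\Theta$ with
\[
n\,\wass_{d_\Z}(\mu_{\theta_n},\mu_P)+R(\theta_n)\le\int R\,dP+\frac1n.
\]
Pass to a subsequence along which $\theta_n\to\theta$. Then
$R(\theta)\le\int R\,dP$. Since $R$ is bounded,
$\wass_{d_\Z}(\mu_{\theta_n},\mu_P)\to0$. For every Lipschitz $f$ it follows
that $\int f\,d\mu_\theta=\lim_n\int f\,d\mu_{\theta_n}=\int f\,d\mu_P$. So
$\mu_\theta=\mu_P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimality}]
Every $\psi$ in \eqref{eq:optgap} has $J_\psi(\theta_0)=V(\theta_0)$, and
$\inf J_\psi\le\WA$ by Lemma~\ref{lem:weak}(ii). It remains to find, for each
$m<\WA$, such a $\psi$ with $J_\psi\ge m$.

We may assume $\int g_0\,d\nu=0$. Add $g_0$ to the list $g_1,\dots,g_N$ in the
proof of Theorem~\ref{thm:main}. With $d_\Theta$ the metric of $\Theta$, take
weights $w_0,\dots,w_N$ that sum to one and are proportional to
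\[
(J_{g_0}(\theta)-m)_+\quad\text{and}\quad
d_\Theta(\theta,\theta_0)\,(J_{g_k}(\theta)-m)_+,\quad 1\le k\le N.
\]
These functions have no common zero, because
$J_{g_0}(\theta_0)=V(\theta_0)>m$. As before, \eqref{eq:patch} defines a
feasible pair of value $m$. Now $\psi(\cdot,\theta_0)=g_0$, and $J_\psi\ge m$
by Lemma~\ref{lem:weak}(i).
\end{proof}

\begin{remark}[The exact relaxation]
The randomization idea of \cite{PSW} works if $\eta$ is also required to be
independent of $Z$. Indeed, for such $\gamma\in\Upsilon(\mu,\nu)$ and any
feasible $(\xi,\psi)\in\F_\mu\times\F_\nu$, we have
$L(\xi,\psi)=\int(\xi+\psi)\,d\gamma\le\int h\,d\gamma$. So
$\int h\,d\gamma\ge\WA$ by Theorem~\ref{thm:main}. Conversely,
Theorem~\ref{thm:mixture} for the parameter space $\{\theta\}$ provides such a
$\gamma$, with $\eta\equiv\theta$ and cost $V(\theta)$. The infimum of
$\int h\,d\gamma$ under both independence constraints is therefore $\WA$.
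\end{remark}

\begin{remark}[Related statements in \cite{PSW}]\label{rem:consequences}
Lemma~\ref{lem:weak}(ii) and Theorem~\ref{thm:mixture} give
$\min_\Theta J_g\le D_0$ for every $g\in C(\Z)$. Suppose $D_0<\WA$. Then the
max--min formula of \cite[Section~3.2]{PSW}, which expresses $\WA$ as a maximum
of $\min_\Theta J_g$, fails. Moreover, any Kantorovich potential $g$ at any
$\theta$ has $J_g(\theta)=V(\theta)>\min_\Theta J_g$, so no parameter meets the
original optimality criterion. The sufficiency of that criterion is always
valid, as is the accompanying bound
$V(\theta)-\WA\le J_g(\theta)-\min_\Theta J_g$ for a Kantorovich potential $g$
at $\theta$. Both follow from $J_g\le V$.
\end{remark}

\section{An explicit example without a dual maximizer}\label{sec:explicit}

The supremum in Theorem~\ref{thm:main} cannot be replaced by a maximum. Let
$\X=[0,1]$, $\Theta=[-1,1]$ and $\Z=[-1,2]$. Take $T_\theta x=x+\theta$,
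$c(y,z)=|y-z|$ and $R(\theta)=-|\theta|$, and let $\mu$ and $\nu$ both be
uniform on $[0,1]$. Translation and a comparison of means give
$\wass_c(\mu_\theta,\nu)=|\theta|$, so $V\equiv0$.

Suppose that a feasible pair $(\xi,\psi)$ has value $0$. For each $\theta$, the
continuous function $x\mapsto\xi(x,\theta)+\psi(x,\theta)$ is nonpositive on
$[0,1]$ and has integral zero, so it vanishes there. For $\theta\ne0$ and
$x,z\in[0,1]$ with $|x-z|\le|\theta|$, feasibility now gives
\[
\psi(z,\theta)-\psi(x,\theta)\le|x-z+\theta|-|\theta|=\sgn(\theta)(x-z).
\]
Exchanging $x$ and $z$ shows that equality holds. Summing along a fine
partition of $[0,1]$, we get $\psi(1,\theta)-\psi(0,\theta)=-\sgn(\theta)$ for
all $\theta\ne0$. This contradicts the continuity of $\psi$ at $\theta=0$.

\appendix

\section{The linear program for empirical measures}

Let $\mu=\sum_ip_i\delta_{x_i}$, $\nu=\sum_jq_j\delta_{z_j}$ and
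$\Theta=\{\theta_1,\dots,\theta_l\}$. After moving a constant from $\psi$ to
$\xi$, the dual in \eqref{eq:main} is to maximize $m$ subject to
\[
\xi_{ik}+\psi_{jk}\le h(x_i,\theta_k,z_j),\qquad
\sum_ip_i\xi_{ik}=m,\qquad\sum_jq_j\psi_{jk}=0
\qquad\text{for all }i,j,k.
\]
The $l$ blocks share only the variable $m$. The program thus amounts to solving
$l$ transport problems and taking the least penalized value. Its convexity does
not by itself avoid the search over $\Theta$.

The program in \cite[Appendix~D.1]{PSW} also requires $\psi_{jk}$ to be
independent of $k$. From an optimal $\psi$, and with $R\equiv0$, it selects a
parameter that minimizes the score
$\sum_ip_i\min_j\{c(T_\theta x_i,z_j)-\psi_j\}$. This can return the wrong
transformation as well as the wrong value. In Example~\ref{eg:gap}, normalize
$\psi(\pm1)=\pm a$. The scores at $\theta=-1,0,1$ are
\[
\min\{a,4-a\},\qquad 1-|a|,\qquad\min\{-a,4+a\}.
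\]
The best objective value for a given $a$ is the least score, which is $-|a|$.
So $a=0$ at the optimum, and the scores are $0,1,0$. The rule selects
$\theta=\pm1$, where $V=2$, whereas the unique optimal parameter is $\theta=0$,
where $V=1$.

\end{document}
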